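\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sH}{\mathcal H}
\newcommand{\sN}{\mathcal N}
\newcommand{\mt}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{defi}{Definition}[section]
\newtheorem{tw}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
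\newtheorem{col}[defi]{Corollary}
\newtheorem{re}[defi]{Remark}

\begin{document}
\title{Poisson-Lie groups with no quantization on a $C^*$-level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It is shown that some finite dimensional real Lie bialgebras are not classical limits of $C^*$-algebras with comultiplication, if the product and the comultiplication are to have the correct behaviour modulo $\hbar^2$. The obstruction is the intersection of a group with its dual inside the double. It excludes a family of three-dimensional groups, the standard holomorphic structure on every complex simple group of rank at least two, and some Poisson structures on Poincar\'e groups. Bicrossed products, among them the $\kappa$-Poincar\'e group, are shown to have the required classical limit.
\end{abstract}
\maketitle

\section{Introduction}

In 1996 P.~Etingof and D.~Kazhdan proved that every Lie bialgebra has a formal quantization \cite{EK}. The analytic problem is to find $C^*$-algebras with comultiplication, preferably locally compact quantum groups \cite{KV}, which have a given Poisson-Lie group as their classical limit. Its difficulty was clear already in 1991, when S.~L.~Woronowicz showed that the Hopf $*$-algebra of quantum $SU(1,1)$ has no $C^*$-version \cite{Wor}. The remedy, found by L.~Korogodsky \cite{Kor} and carried out by E.~Koelink and J.~Kustermans \cite{KK}, is to quantize a disconnected group with the same Lie bialgebra. A second component also appears for the `$ax+b$' group (see \cite{BGNT}) and in P.~Stachura's construction of the $\kappa$-Poincar\'e group \cite{St}, which is our starting point. For recent constructions in higher rank we refer to \cite{DJM}.

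In these examples the Lie bialgebra was quantized once the right group had been chosen, and one would like to know whether this is always possible. The earlier negative results do not decide the question. The theorem of Woronowicz concerns one Hopf $*$-algebra. A theorem of A.~Sheu (see \cite[Example 17]{Rie}) concerns quantizations that preserve symplectic leaves. The closest work is that of S.~Vaes and L.~Vainerman \cite{VV2}. They noted that subgroups with complementary Lie algebras may intersect, and found matched pairs of Lie algebras that do not come from matched pairs of groups. This rules out the bicrossed product construction for those pairs, but not other constructions.

The main result of this paper is that {\em there are Lie bialgebras for which no group, connected or not, can be quantized on a $C^*$-level}. The meaning of quantization is fixed in Definitions \ref{def-strict} and \ref{def-dual}, and the result holds for each of them. The simplest example is $\R\times\C$ with
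\begin{equation}\label{spiral}
(s,n)(s',n')=(s+s',n+e^{zs}n'),\qquad \{s,n\}=izn,\qquad\{n,\bar n\}=-i|n|^2,
\end{equation}
where $|z|=1$ and $z^4\neq1$. Another one is $SL(3,\C)$ with the real part of its standard holomorphic Poisson structure. No generators or relations are prescribed, and Haar weights are not used.

Let us describe the reason. For the $\kappa$-Poincar\'e group, trajectories of the dressing fields leave the connected group through a hypersurface, and the second component gives them a place to go. When they leave through a set of codimension two, almost all of them are complete, which looks more favourable. However, a trajectory may wind around this set and fail to close, although it is driven by an arbitrarily small loop in the dual group. This is the geometry of Nelson's example \cite{Nel}, and a failure of univalence in the sense of Palais \cite{Pal}. We show that the quantum evolution along a small loop is close to $1$ in norm. Then so is its image under the comultiplication, and Egorov's argument forces the trajectory to close. Quantum evolutions along contractible Hamiltonian loops were estimated by L.~Charles and L.~Polterovich \cite{CP}, and Proposition \ref{prop-strict} adapts their argument. They need a remainder in the Dirac condition which is one order better than the usual one; for small loops the usual one suffices.

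The rest of the Introduction contains the definitions and the precise statement.

\subsection{Asymptotic embeddings}
Throughout, $\hbar$ runs through a sequence of positive numbers tending to $0$, and the index $\hbar$ is usually omitted. Limits and estimates of operators refer to the norm. For a manifold $P$, $\sD(P)$ is the space of smooth, compactly supported complex functions.

\begin{defi}
Let $\sA_\hbar\subset B(\sH_\hbar)$ be $C^*$-algebras. An {\em asymptotic embedding} of $P$ is a sequence of continuous, linear, $*$-preserving maps $Q:\sD(P)\to\sA_\hbar$ such that
$$Q(f)Q(g)-Q(fg)\to0,\qquad\|Q(f)\|\to\|f\|_\infty .$$
\end{defi}

Any continuous field of $C^*$-algebras with the fiber $C_0(P)$ at $\hbar=0$ gives such a sequence, by a completely positive lifting.

We will use the following form of the Banach--Steinhaus theorem. Let $R_\hbar$ be continuous multilinear maps from spaces $\sD(P_j)$ to normed spaces, and suppose that the sequence is bounded at each point. Then for functions supported in fixed compact sets
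\begin{equation}\label{unif}
\|R_\hbar(f_1,\dots,f_n)\|\leq\mathrm{const}\,\|f_1\|_{C^k}\cdots\|f_n\|_{C^k},
\end{equation}
with $k$ and the constant independent of $\hbar$. Hence if $R_\hbar\to0$ pointwise, the convergence is uniform on compact sets of arguments. By a Fourier expansion, any $F\in\sD(P\times P')$ is a sum $\sum g_j\mt h_j$ with supports in fixed compact sets and $\sum\|g_j\|_{C^k}\|h_j\|_{C^k}\leq\mathrm{const}\,\|F\|_{C^{k'}}$. So both statements pass from elementary tensors to all $F$. In particular the tensor product of two asymptotic embeddings is defined on $\sD(P\times P')$, pointwise bounded and asymptotically multiplicative. We write $Q^{(2)}:=Q\mt Q$.

For representations $\nu=\nu_\hbar$ of $\sA_\hbar$, a {\em wave packet at $x\in P$} is a sequence of unit vectors $\psi$ such that $\nu(Q(f))\psi-f(x)\psi\to0$ for all $f\in\sD(P)$. If $\nu$ is not mentioned, it is the identity representation. A tensor product of wave packets at $x$ and $x'$ is a wave packet at $(x,x')$.

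\begin{lem}\label{lem-packets}
A pointwise bounded, asymptotically multiplicative sequence of continuous, linear, $*$-preserving maps $Q:\sD(P)\to\sA_\hbar$ is an asymptotic embedding if and only if there is a wave packet at every point. In particular, tensor products of asymptotic embeddings are asymptotic embeddings.
\end{lem}
\begin{proof}
The sequence defines a $*$-homomorphism into $\prod\sA_\hbar/\bigoplus\sA_\hbar$. For $\lambda>\|f\|_\infty$ we have $\bar ff+(\lambda+g)^2=\lambda^2$ with a real $g\in\sD(P)$, so $\limsup\|Q(f)\|\leq\|f\|_\infty$. Wave packets give $\liminf\|Q(f)\|\geq\|f\|_\infty$.

Conversely, take $\chi_j\in\sD(P)$ with $\chi_j(x)=\|\chi_j\|_\infty=1$ and supports shrinking to $x$. For fixed $j$ and $f$,
$$\|(Q(f)-f(x))Q(\chi_j)\|\to\|(f-f(x))\chi_j\|_\infty .$$
Let $j=j(\hbar)\to\infty$ so slowly that $\|Q(\chi_j)\|\to1$ and $(Q(f)-f(x))Q(\chi_j)\to0$ for $f$ in a countable dense set. By (\ref{unif}) the latter holds for all $f$. Choose unit vectors $\psi'$ with $\|Q(\chi_j)\psi'\|\to1$ and normalize $Q(\chi_j)\psi'$.
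\end{proof}

\subsection{Poisson-Lie groups and dressing}
We refer to \cite{LW} for the facts recalled here. Let $G$ be a real Poisson-Lie group, not necessarily connected, with multiplication $m$ and bivector $\Pi$. Hamiltonian fields are $X_f:=\{f,\cdot\}$. The bracket on $\fg^*$ is $[df(e),dg(e)]=d\{f,g\}(e)$, and $G^*$ is the simply connected group of $\fg^*$. Let $\fd=\fg\oplus\fg^*$ be the double and $\mathrm P_\fg$ the projection onto $\fg$.

The {\em dressing field} of $\xi\in\fg^*$ is $\rho(\xi):=\Pi(\xi^R,\cdot)$, where $\xi^R$ is the right invariant form. On the universal cover of the identity component,
\begin{equation}\label{dress}
\rho(\xi)(x)=-x\cdot\mathrm P_\fg\Ad(x^{-1})\xi .
\end{equation}
(In the right trivialization both sides are $1$-cocycles with values in $\mathrm{Hom}(\fg^*,\fg)$, and they have the same derivative at $e$.) The map $\rho$ is a homomorphism of Lie algebras, so it defines a local right action $(x,u)\mapsto x\cdot u$ of $G^*$ on $G$.

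\subsection{Framework for the classical limit}
The Poisson structure can be read from a family of quantum groups in two ways. The first one uses commutators.

\begin{defi}\label{def-strict}
A {\em strict quantization} of $G$ consists of an asymptotic embedding $Q:\sD(G)\to\sA_\hbar$ and $*$-homomorphisms $\Delta:\sA_\hbar\to B(\sH_\hbar\mt\sH_\hbar)$ such that for all $f,g,h\in\sD(G)$
\begin{gather}
\tfrac i\hbar[Q(f),Q(g)]-Q(\{f,g\})=O(\hbar),\tag{Q1}\label{Q1}\\
\tfrac i\hbar[\Delta Q(f),Q(g)\mt Q(h)]-Q^{(2)}(\{f\circ m,g\mt h\})\to0.\tag{Q2}\label{Q2}
\end{gather}
\end{defi}

Condition \eqref{Q1} is the Dirac condition with the remainder familiar from Weyl and Berezin--Toeplitz quantization. Condition \eqref{Q2} is the Dirac condition for $f\circ m$, with $\Delta Q(f)$ as its quantization. Both follow by subtraction if the products $Q(f)Q(g)$, $\Delta Q(f)\,Q^{(2)}(F)$ and $Q^{(2)}(F)\,\Delta Q(f)$ agree modulo $O(\hbar^2)$ with those of some formal quantization of $G$. The definition covers $C^*$-algebraic and von Neumann algebraic comultiplications, and does not even ask for coassociativity.

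The second way uses the dual quantum group. If $W\in M\bar\mt\hat M$ is the multiplicative unitary of a locally compact quantum group, then $\Ad W$ defines a comultiplication $\hat\Delta(y)=W(y\mt1)W^*$ on $\hat M$ and the adjoint coaction $\beta(x)=W(x\mt1)W^*$ on $M$. Their classical counterparts are the multiplication of $G^*$ and the dressing action.

\begin{defi}\label{def-dual}
A {\em dual quantization} of $G$ consists of von Neumann algebras $M_\hbar,\hat M_\hbar$, normal $*$-homomorphisms $\hat\Delta:\hat M\to\hat M\bar\mt\hat M$ and $\beta:M\to M\bar\mt\hat M$ with $(\beta\mt\id)\beta=(\id\mt\hat\Delta)\beta$, and asymptotic embeddings $Q:\sD(G)\to M_\hbar$, $\hat Q:\sD(V)\to\hat M_\hbar$, where $V$ is an open neighborhood of $e\in G^*$. It is required that
\begin{gather}
\hat\Delta(\hat Qf)(\hat Qg\mt\hat Qh)-(\hat Q\mt\hat Q)\big(f(uu')g(u)h(u')\big)\to0,\tag{D1}\label{D1}\\
\beta(Qf)(Qg\mt\hat Qh)-(Q\mt\hat Q)\big(f(x\cdot u)g(x)h(u)\big)\to0.\tag{D2}\label{D2}
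\end{gather}
Here $f$ is arbitrary. In \eqref{D1}, $g$ and $h$ are supported in a fixed open $V_0\ni e$ with $V_0V_0\subset V$. In \eqref{D2}, $\supp g\times\supp h$ lies in a fixed open neighborhood $\sN\subset G\times V$ of $G\times\{e\}$ on which the dressing action is defined.
\end{defi}

This definition involves neither commutators nor rates of convergence. We call $G$ {\em quantizable} if it has a strict quantization or a dual quantization.

A subset of a manifold is {\em thin} if it is contained in a countable union of submanifolds of codimension at least two.

\begin{tw}\label{main}
Let $G$ be a quantizable Poisson-Lie group. Let $\fa\subset\fg$ and $\fc\subset\fg^*$ be subalgebras such that $\fe:=\fa\oplus\fc$ is a subalgebra of $\fd$. Let $E$ and $\tilde A$ be the simply connected groups of $\fe$ and $\fa$, and let $A,C\subset E$ be the connected subgroups corresponding to $\fa,\fc$. Assume that $E\setminus AC$ is thin. Then the homomorphism $\iota:\tilde A\to G$ is trivial on
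$$\Gamma:=\{a\in\tilde A:\text{the image of $a$ in $E$ lies in }A\cap C\}.$$
\end{tw}

The basic case is $\fe=\fd$. The group $\Gamma$ is defined by Lie algebra data only. So if an element of $\Gamma$ acts nontrivially on $\fg$, {\em no} Poisson-Lie group with this Lie bialgebra is quantizable.

\begin{re}
We do not know whether the theorem remains true when one assumes only the Dirac condition with remainder $o(1)$, as in \cite{Rie}, and continuity of $\Delta$ at $\hbar=0$.
\end{re}

The second section treats small loops of dressing transformations, and the third one proves Theorem \ref{main}. The fourth section contains the examples. In the fifth one we show that bicrossed products are strict quantizations, and deduce a converse of the theorem for complex decompositions. The estimate needed there is proven in the Appendix.

\section{Small loops}

Fix a norm on $\fg^*$. An {\em $\epsilon$-loop} is a curve $\gamma(t)=\exp\zeta(t)$ in $G^*$, where $\zeta:[0,1]\to\fg^*$ is smooth, $\zeta(0)=\zeta(1)=0$ and $|\dot\zeta|\leq\epsilon$. Put
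\begin{equation}\label{xi}
\xi_t:=\gamma(t)^{-1}\dot\gamma(t)=\int_0^1e^{-r\ad\zeta(t)}\dot\zeta(t)\,dr .
\end{equation}
A {\em trajectory} of $\gamma$ is a solution $x:[0,1]\to G$ of $\dot x=\rho(\xi_t)(x)$ defined on the whole interval. We are interested in the following property.
\begin{equation}\tag{S}\label{S}
\text{For some $\epsilon>0$, every trajectory of every $\epsilon$-loop is closed.}
\end{equation}
The point is that $\epsilon$ does not depend on $x(0)$.

\begin{prop}\label{prop-strict}
A Poisson-Lie group with a strict quantization satisfies \eqref{S}.
\end{prop}
\begin{proof}
{\em The Hamiltonian.} Choose a linear map $\sigma$ from $\fg^*$ to real functions in $\sD(G)$ with $d\sigma(\xi)(e)=\xi$. All these functions are supported in one compact set $K$. For an $\epsilon$-loop with $\epsilon\leq1$ put $b_t:=\sigma(\zeta(t))$. Let $r\mapsto\phi_t^r$ be the flow of $X_{b_t}$ and define
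$$g_{t,r}:=\dot b_t\circ\phi_t^{-r},\qquad h_t:=\int_0^1g_{t,r}\,dr .$$
These functions are supported in $K$. Since $\zeta(t)$ lies in the unit ball of a finite dimensional space, the $C^k$-norms of $b_t$ and $g_{t,r}$, $0\leq r\leq1$, are at most $c_k\epsilon$, with $c_k$ independent of the loop. We have
\begin{equation}\label{transport}
\partial_rg_{t,r}=-\{b_t,g_{t,r}\}.
\end{equation}
Differentiating at $e$ we get $dg_{t,r}(e)=e^{-r\ad\zeta(t)}\dot\zeta(t)$. So $dh_t(e)=\xi_t$ by (\ref{xi}).

{\em The quantum evolution.} We work in $\sA_\hbar$ with a unit adjoined, and extend $\Delta$ unitally. Let $B_t:=Q(b_t)$ and $V_t:=e^{-iB_t/\hbar}$. Then $V_0=V_1=1$ and
$$i\hbar\dot V_t=Z_tV_t,\qquad Z_t:=\int_0^1e^{-irB_t/\hbar}\dot B_t\,e^{irB_t/\hbar}dr .$$
By (\ref{transport}), the derivative of $r\mapsto e^{irB_t/\hbar}Q(g_{t,r})e^{-irB_t/\hbar}$ has the norm
$$\big\|\tfrac i\hbar[Q(b_t),Q(g_{t,r})]-Q(\{b_t,g_{t,r}\})\big\|\leq c\,\hbar\epsilon^2 .$$
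The inequality follows from \eqref{Q1} and (\ref{unif}), and $c$ depends neither on $\hbar$ nor on the loop. At $r=0$ this operator function equals $\dot B_t$. Therefore $\|Q(h_t)-Z_t\|\leq c\hbar\epsilon^2$. Let $U_t$ be the unitary solution of $i\hbar\dot U_t=Q(h_t)U_t$, $U_0=1$. The derivative of $V_t^*U_t$ has norm at most $c\epsilon^2$, so for all $\hbar$
\begin{equation}\label{small}
\|\Delta(U_1)-1\|\leq\|U_1-1\|\leq c\epsilon^2 .
\end{equation}
From now on we assume $2c\epsilon^2<1$.

{\em The classical evolution on $G\times G$.} Since $m$ is a Poisson map and $\Pi(e)=0$, the field $X_{h_t\circ m}$ is tangent to $m^{-1}(e)=\{(x,x^{-1}):x\in G\}$. At $(x,x^{-1})$ the differential of $h_t\circ m$ in the first variable is $\xi_t^R(x)$, so the first component of the field is $\rho(\xi_t)(x)$. Thus for a trajectory $x(t)$ of $\gamma$, the curve $w_t:=(x(t),x(t)^{-1})$ is an integral curve of $X_{h_t\circ m}$. The flow of this field exists for $0\leq t\leq1$ on a neighborhood of $w_0$.

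Suppose that $w_1\neq w_0$. Take $F_0\in\sD(G\times G)$ supported in this neighborhood, with $F_0(w_0)=\|F_0\|_\infty=1$ and $F_0(w_1)=0$. Transporting it by the flow we get a smooth curve $F_t$ in $\sD(G\times G)$ with
$$\dot F_t=-\{h_t\circ m,F_t\},\qquad F_1(w_1)=1 .$$
The derivative of $\Delta(U_t)^*Q^{(2)}(F_t)\Delta(U_t)$ has the norm
$$\big\|\tfrac i\hbar[\Delta Q(h_t),Q^{(2)}(F_t)]-Q^{(2)}(\{h_t\circ m,F_t\})\big\| .$$
By \eqref{Q2} and the remarks after (\ref{unif}), this tends to $0$ uniformly in $t$. Hence $Q^{(2)}(F_1)-\Delta(U_1)Q^{(2)}(F_0)\Delta(U_1)^*\to0$. Now Lemma \ref{lem-packets} and (\ref{small}) give
$$1\leq\|F_1-F_0\|_\infty=\lim\|Q^{(2)}(F_1)-Q^{(2)}(F_0)\|\leq2c\epsilon^2<1,$$
a contradiction.
\end{proof}

\begin{prop}\label{prop-dual}
A Poisson-Lie group with a dual quantization satisfies \eqref{S}.
\end{prop}
\begin{proof}
Choose $\epsilon$ such that $\epsilon$-loops lie in $V_0$, and let $x(t)$ be a trajectory of such a loop $\gamma$. For a partition $0=t_0<\dots<t_k=1$ put $x_j:=x(t_j)$ and $u_j:=\gamma(t_{j-1})^{-1}\gamma(t_j)$. If the partition is fine enough, then $u_j\in V_0$, $(x_{j-1},u_j)\in\sN$ and $x_j=x_{j-1}\cdot u_j$. Take wave packets $\psi$ at $x_0$ and $\eta_j$ at $u_j$. Define normal representations of $\hat M$ and $M$ by
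$$\nu_1:=\id,\quad\nu_j:=(\nu_{j-1}\mt\id)\hat\Delta,\qquad\mu_0:=\id,\quad\mu_j:=(\mu_{j-1}\mt\id)\beta .$$
The coaction identity gives $\mu_j=(\id\mt\nu_j)\beta$ for $j\geq1$.

Apply $\nu_{j-1}\mt\id$ to \eqref{D1}, with $g(\gamma(t_{j-1}))=h(u_j)=1$. By induction, $\eta_1\mt\cdots\mt\eta_j$ is a wave packet at $\gamma(t_j)$ for $\nu_j$. In the same way \eqref{D2} shows that $\Psi_j:=\psi\mt\eta_1\mt\cdots\mt\eta_j$ is a wave packet at $x_j$ for $\mu_j$. Finally apply $\id\mt\nu_k$ to \eqref{D2}. Since $\gamma(1)=e$, we find that $\Psi_k$ is also a wave packet at $x_0\cdot e=x_0$ for $\mu_k$. So $f(x_k)=f(x_0)$ for all $f\in\sD(G)$.
\end{proof}

\section{The obstruction}

\begin{proof}[Proof of Theorem \ref{main}]
By the previous section $G$ satisfies \eqref{S}. Let $\tilde C$ be the simply connected group of $\fc$, and denote images in $E$ by a bar. The map
$$\tilde A\times\tilde C\ni(a,c)\mapsto\bar a\bar c\in AC$$
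is a covering of the open set $AC\subset E$. Indeed, up to the inversion of $c$ it is an orbit map of $\tilde A\times\tilde C$ with a discrete stabilizer. Its deck transformations are $(a,c)\mapsto(aa_0,c_0c)$ with $\bar a_0\bar c_0=e$, and the elements $a_0$ occurring here form the group $\Gamma$.

Call a loop in $AC$ {\em trivial} if one of its lifts $(a(t),c(t))$ satisfies $\iota(a(1))=\iota(a(0))$. This means that the corresponding deck transformation has $\iota(a_0)=e$. Such deck transformations form a normal subgroup. So triviality depends only on the free homotopy class, and trivial loops form a normal subgroup of $\pi_1(AC)$. Since $\tilde A\times\tilde C$ is connected, it is enough to prove that every loop in $AC$ is trivial.

As $E$ is simply connected, we may assume that our loop is the boundary of a smooth map $\Phi:[0,1]^2\to E$. Divide the square into $N^2$ equal squares and let $\Lambda$ be the union of their edges. The set of $d\in E$ for which $\Phi(\Lambda)d$ is not contained in $AC$ is the image of
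$$\Lambda\times(E\setminus AC)\ni(v,y)\mapsto\Phi(v)^{-1}y .$$
It is covered by countably many smooth images of manifolds of dimension less than $\dim E$, so it has measure zero. Choose $d$ outside this set and so close to $e$ that the boundary of $\Phi d$ is homotopic to our loop in $AC$. In $\pi_1(\Lambda)$ the boundary of the large square is a product of conjugates of boundaries of the small ones. It remains to treat the small squares.

Let $q$ be a smooth parametrization of the boundary of $[0,1]^2$, which starts at $0$ and has zero velocity at the corners. The small square with the lower left corner $v$ gives the loop $k(t)d_0$ in $AC$, where
$$k(t):=\Phi(v+q(t)/N)\Phi(v)^{-1},\qquad d_0:=\Phi(v)d .$$
The loop $k$ is based at $e$, does not depend on $d$, and has speed $O(1/N)$ uniformly in $v$. The map $\fa\times\fc\ni(Y,\zeta)\mapsto\exp Y\exp(-\zeta)$ gives coordinates near $e\in E$. Hence, if $N$ was chosen large enough,
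$$k(t)=\exp Y(t)\,\exp(-\zeta(t)),$$
where $Y$ and $\zeta$ vanish at $t=0,1$ and $|\dot\zeta|\leq\epsilon$, with $\epsilon$ from \eqref{S}.

The set $AC$ is invariant under left multiplication by $A$. So the loop $\exp(-\zeta(t))d_0$ lies in $AC$; let $(a(t),c(t))$ be its lift. Differentiating $\exp(-\zeta)d_0=\bar a\bar c$ we get
$$a^{-1}\dot a+\dot cc^{-1}=-\Ad(a^{-1})\xi_t,$$
with $\xi_t$ as in (\ref{xi}). The two terms on the left belong to $\fg$ and $\fg^*$, respectively. By (\ref{dress}), $\iota(a(t))$ is a trajectory of an $\epsilon$-loop, so it is closed. The loop $k(t)d_0$ lifts to $(\exp Y(t)\,a(t),c(t))$, and therefore it is trivial.
\end{proof}

In the complex case the assumption on $E\setminus AC$ always holds.

\begin{lem}\label{lem-complex}
If $\fe$ is a complex Lie algebra and $\fa,\fc$ are complex subalgebras with $\fe=\fa\oplus\fc$, then $E\setminus AC$ is thin.
\end{lem}
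\begin{proof}
The set $S:=\{d\in E:\fa+\Ad(d)\fc\neq\fe\}$ is the zero set of a holomorphic determinant which does not vanish at $e$. So $S$ is thin and $E\setminus S$ is connected. On the other hand $E\setminus S$ is a disjoint union of open double cosets $AdC$. Hence $E\setminus S=AC$.
\end{proof}

\section{Groups that cannot be quantized}

In this section $H:=\diag(\frac12,-\frac12)$, and $E_{12},E_{21}\in sl(2,\C)$ are matrix units.

\subsection{A three-dimensional family}
For $|z|=1$ let $G_z$ be the group (\ref{spiral}). A direct computation shows that its bracket is multiplicative and satisfies the Jacobi identity. The dual Lie algebra is given by $[ds,dn]=iz\,dn$ and $[dn,d\bar n]=0$. The Manin triple is
$$\fd=sl(2,\C),\qquad\fg=\R zH\oplus\C E_{12},\qquad\fg^*=\R izH\oplus\C E_{21},$$
with the form $-2\Im(z^{-2}\tr XY)$. Here $(s,n)$ is mapped to $\exp(nE_{12})\exp(szH)$ and $ds$ corresponds to $-izH$.

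\begin{col}
If $z^4\neq1$, then no Poisson-Lie group with the Lie bialgebra of $G_z$ is quantizable.
\end{col}
\begin{proof}
Take $\fe=\fd$, so that $E=SL(2,\C)$. Since $\R z+\R iz=\C$, the set $AC$ consists of all matrices with nonzero lower right entry, and its complement is thin. For $s=4\pi\Im z$ and $t=-4\pi\Re z$ we have $sz-itz=4\pi i$, so $\exp(szH)=\exp(itzH)$. Thus $(s,0)\in\Gamma$. It acts on $\C E_{12}$ by the number $e^{zs}$, whose modulus is $\exp(4\pi\Re z\Im z)\neq1$.
\end{proof}

\begin{re}
For $z=i$ the group $G_z$ is the universal cover of the group of motions of the plane, and for $z=1$ it is the dual group. For $z=i$ the proof gives $(4\pi,0)\in\Gamma$, so no cover of degree greater than two is quantizable. The twofold cover is exactly the group deformed by Woronowicz in \cite{Wor}.
\end{re}

\subsection{Simple groups}
Let $\fg$ be a complex simple Lie algebra with the Killing form $k$. Consider a solution $r$ of the classical Yang--Baxter equation such that $r+r_{21}$ is the Casimir element, and identify it by $k$ with an operator $R$ on $\fg$. By the classification of Belavin and Drinfeld \cite{BD}, there is a Cartan subalgebra $\fh$ such that $r$ is the sum of an element of $\fh\mt\fh$ and of tensor products of root vectors. In particular $R\fh\subset\fh$. The Manin triple is
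\begin{equation}\label{fact}
\fd=\fg\oplus\fg,\qquad\fg=\{(X,X)\},\qquad\fg^*=\{(RX,RX-X):X\in\fg\}.
\end{equation}
We regard it as a real Manin triple, with the real part of any nonzero complex multiple of the form $k\oplus(-k)$. The {\em standard} structure has $R=\frac12$ on $\fh$, $R=1$ on positive root spaces and $R=0$ on negative ones.

\begin{col}\label{col-simple}
If some Poisson-Lie group with the Manin triple (\ref{fact}) is quantizable, then
$$\alpha(R\beta^\vee)\in\Z\quad\text{for all roots }\alpha,\beta .$$
In particular, for the standard structure and rank at least two no such group is quantizable.
\end{col}
\begin{proof}
By Lemma \ref{lem-complex} we can take $\fe=\fd$. For $X=2\pi i\beta^\vee$ we have $\exp X=e$ in the simply connected group. So $a:=\exp RX$ satisfies $(a,a)=\exp(RX,RX-X)$, that is, $a\in\Gamma$. It acts on the root space of $\alpha$ by $\exp(2\pi i\,\alpha(R\beta^\vee))$. In rank at least two there are roots with $\alpha(\beta^\vee)=-1$.
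\end{proof}

Thus the continuous parameter $R|_\fh$ of \cite{BD} is confined to a discrete set. There is no conflict with the existence of the complex quantum groups obtained as doubles of compact ones: their Poisson structures are not real parts of holomorphic ones.

The freedom in the choice of $\fe$ gives examples among real forms as well. Realize $su(p,q)$, $|p-q|\leq1$, by the antidiagonal Hermitian form. The standard $R$ of $sl(p+q,\C)$ preserves it, so (\ref{fact}) defines a Lie bialgebra structure on $su(p,q)$. The first and the last diagonal $2\times2$ blocks together carry an $R$-invariant copy of $sl(2,\C)$. Let $\fe$ be the sum of two such copies. As in the proof above, $\Gamma$ contains $-1\in SL(2,\C)$, which acts as $\diag(-1,-1,1,\dots,1,-1,-1)$. So for $p+q\geq5$ no group with this Lie bialgebra is quantizable.

\subsection{Poincar\'e groups}
Let $\fg$ be the Poincar\'e algebra of $\R^{1,n}$, $n\geq3$. It contains $so(1,3)\simeq sl(2,\C)$, and $J:=iH$ generates rotations of a plane with period $2\pi$. Let $P=0$ for $n=3$, and let $P$ be a nonzero translation orthogonal to $\R^{1,3}$ for $n\geq4$. The subalgebra
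$$\fs:=\R H\oplus\R(J+P)\oplus\C E_{12}$$
is isomorphic to the Lie algebra of affine maps of $\C$. The functionals on $\fs$ which do not vanish identically on $\C E_{12}$ form one open coadjoint orbit $\Omega$, whose complement has codimension two. Choose a functional $\lambda$ on $\fg$ with $\lambda|_\fs\in\Omega$. The form $\lambda([\cdot,\cdot])$ on $\fs$ is nondegenerate. Its inverse is a triangular $r$-matrix and makes $\fg$ a Lie bialgebra.

\begin{col}
For $n=3$ the simply connected Poincar\'e group with this structure is not quantizable. For $n\geq4$ no Poisson-Lie group with this Lie bialgebra is quantizable.
\end{col}
\begin{proof}
Let $\tilde G$ be the simply connected group, $S\subset\tilde G$ the connected subgroup of $\fs$, and $\fg'$ the dual vector space of $\fg$. Take $\fe=\fd$. For a triangular structure $E=\fg'\rtimes\tilde G$ and $A=\tilde G$, while $C$ is the conjugate of $\fs^0\rtimes S$ by $\lambda$:
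$$C=\{(\lambda-\Ad^*(s)\lambda+\nu,\,s):s\in S,\ \nu\in\fs^0\}.$$
Here $\fs^0$ is the annihilator and $\Ad^*$ the coadjoint representation. It follows that $(\varphi,g)\in AC$ if and only if $(\lambda+\Ad^*(g^{-1})\varphi)|_\fs\in\Omega$. This expression is a submersion $E\to\fs^*$, so $E\setminus AC$ is thin.

The element $a:=\exp2\pi(J+P)\in S$ acts trivially on $\fs$. Hence $\lambda-\Ad^*(a)\lambda\in\fs^0$ and $a\in\Gamma$. For $n=3$ it is $-1\in SL(2,\C)$, which is nontrivial in $\tilde G$. For $n\geq4$ it acts on $\fg$ as $\Ad(\exp2\pi P)\neq\id$.
\end{proof}

\section{Bicrossed products and the $\kappa$-Poincar\'e group}

In this section $E$ is any Lie group with closed subgroups $A,C$ such that $\fe=\fa\oplus\fc$, $A\cap C=\{e\}$ and $E\setminus AC$ has measure zero. Then $A$ is an open subset of full measure in $X:=E/C$. If $ca\in AC$, we write $ca=(c\triangleright a)(c\triangleleft a)$ with $c\triangleright a\in A$ and $c\triangleleft a\in C$.

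The algebra $M:=L^\infty(X)\rtimes C$ acts on $L^2(X\times C)$ and is generated by
$$(\pi(\varphi)\psi)(x,l):=\varphi(lx)\psi(x,l),\qquad(U_c\psi)(x,l):=\psi(x,c^{-1}l).$$
By \cite{VV,BSV} it is a locally compact quantum group, the {\em bicrossed product}, with the $C^*$-algebra $C_0(X)\rtimes_rC$. Up to the choice between $\Delta$ and its opposite, the comultiplication is
\begin{equation}\label{bicr}
\Delta\pi(\varphi)=(\pi\mt\pi)\big(\varphi(a_1a_2)\big),\qquad\Delta(U_c)=(U_c\mt1)\,(\pi\mt\id)\big(a\mapsto U_{c\triangleleft a}\big).
\end{equation}

The corresponding classical group is $G:=\fa^0\rtimes A\subset\fe^*\rtimes E$. We identify $\fa^0$ with $\fc^*$ and write $(a,p)$ for the points of $G$. For $\xi\in\fc$ let $\ell_\xi(a,p):=\langle p,\xi\rangle$, and let $v_\xi$ be the generator of the action of $\exp t\xi$ on $X$. For functions $\varphi,\varphi'$ on $A$ the Poisson bracket is
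\begin{equation}\label{bracket}
\{\ell_\xi,\ell_\eta\}=\ell_{[\xi,\eta]},\qquad\{\ell_\xi,\varphi\}=-v_\xi\varphi,\qquad\{\varphi,\varphi'\}=0,
\end{equation}
and the Manin triple is
\begin{equation}\label{conormal}
\fd=\fe^*\rtimes\fe,\qquad\fg=\fa^0\rtimes\fa,\qquad\fg^*=\fc^0\rtimes\fc .
\end{equation}

The $\kappa$-Poincar\'e group of \cite{St} corresponds, with left and right interchanged, to $E=SO_0(1,n+1)$, the normalizer $A$ of $SO_0(1,n)$, and the solvable factor $C$ of the Iwasawa decomposition. In that case (\ref{bracket}) is, up to normalization, the Poisson structure of S.~Zakrzewski \cite{Zak}; see \cite{St2}.

For $f\in\sD(G)$ write $f(a,p)=\int_\fc\hat f(a,\xi)e^{i\langle p,\xi\rangle}d\xi$, extend $\hat f(\cdot,\xi)$ by zero to $X$, and put
$$Q(f):=\int_\fc U_{\exp(\hbar\xi/2)}\,\pi(\hat f(\cdot,\xi))\,U_{\exp(\hbar\xi/2)}\,d\xi\ \in\ C_0(X)\rtimes_rC .$$
This is a Weyl quantization of the kind studied for groupoids by Landsman and Ramazan \cite{LR}. What we need in addition is its behaviour under $\Delta$.

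\begin{prop}\label{prop-bicr}
$(Q,\Delta)$ is a strict quantization of $G$. Moreover, for $f,g\in\sD(G)$ and $F\in\sD(G\times G)$,
\begin{align}
Q(f)Q(g)&=Q\big(fg-\tfrac{i\hbar}2\{f,g\}\big)+O(\hbar^2),\label{exp1}\\
\Delta Q(f)\,Q^{(2)}(F)&=Q^{(2)}\big((f\circ m)F-\tfrac{i\hbar}2\{f\circ m,F\}\big)+O(\hbar^2).\label{exp2}
\end{align}
\end{prop}
\begin{proof}
The map $Q$ preserves $*$, and $\|Q(f)\|\leq\int\sup_a|\hat f(a,\xi)|\,d\xi$, so it is continuous and pointwise bounded. The expansions (\ref{exp1}) and (\ref{exp2}) are proven in the Appendix. Together with their adjoints they give asymptotic multiplicativity, \eqref{Q1} and \eqref{Q2}.

By Lemma \ref{lem-packets} it remains to find a wave packet at $(a,p)$. Take $0\neq\chi\in\sD(\fc)$ and nonzero $\psi_\hbar\in L^2(X)$ with supports shrinking to $a$. Let $\psi$ be the normalization of
$$\psi_\hbar(x)\,\chi(\hbar^{-1/2}\log l)\,e^{-i\langle p,\log l\rangle/\hbar}.$$
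For fixed $\xi$ and $\log l=O(\hbar^{1/2})$ we have $\log(\exp(-\hbar\xi)l)=\log l-\hbar\xi+O(\hbar^{3/2})$. Hence $U_{\exp\hbar\xi}\psi-e^{i\langle p,\xi\rangle}\psi\to0$. Also $\pi(\varphi)\psi-\varphi(a)\psi\to0$ for $\varphi\in C_0(X)$. By dominated convergence, $Q(f)\psi-f(a,p)\psi\to0$.
\end{proof}

For complex decompositions we get a complete answer: if the bicrossed product construction fails, then so does every other one.

\begin{tw}
Let $\fe=\fa\oplus\fc$ be a decomposition of a complex Lie algebra into complex subalgebras. Assume that the connected subgroups $A,C$ of the simply connected group $E$ are closed. The following conditions are equivalent.
\begin{enumerate}
\item Some Poisson-Lie group with the real Manin triple (\ref{conormal}) is quantizable.
\item $A\cap C$ is central in $E$.
\item Some Poisson-Lie group with this Manin triple has a strict quantization by a locally compact quantum group.
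\end{enumerate}
\end{tw}
\begin{proof}
Assume (1). By Lemma \ref{lem-complex}, Theorem \ref{main} applies to $\fe\subset\fd$. So every $a\in A\cap C$ acts trivially on $\fa^0\rtimes\fa$, hence on $\fa$ and on $\fe/\fa$. It also preserves $\fc$, so it acts trivially on $\fe$. This is (2).

If (2) holds, we divide $E$, $A$ and $C$ by the discrete central subgroup $A\cap C$. By Lemma \ref{lem-complex} the quotients satisfy the assumptions of this section, and Proposition \ref{prop-bicr} gives (3). Clearly (3) implies (1).
\end{proof}

\section{Appendix}

Here we prove (\ref{exp1}) and (\ref{exp2}) together.

\noindent{\em Notation.} For (\ref{exp1}) put
$$L:=C,\quad Y:=A,\quad\theta:=\id,\quad\sigma_c(y):=c,\quad\tau(y,\xi):=\hat f(y,\xi),\quad F:=g .$$
For (\ref{exp2}) put $L:=C\times C$, $Y:=A\times A$, $\theta:=\Delta$, and for $y=(a_1,a_2)$
$$\sigma_c(y):=(c,c\triangleleft a_1),\qquad\tau(y,\xi):=\hat f(a_1a_2,\xi).$$
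In this case $\pi$ and $U$ stand for their tensor squares, and $v$ refers to the action of $L$ on $X\times X$. Let $\alpha=\alpha(y,\xi)$ be the derivative of $\sigma_{\exp t\xi}(y)$ at $t=0$. It equals $\xi$ in the first case and $(\xi,\mathrm P_\fc\Ad(a_1^{-1})\xi)$ in the second. The function
$$u(y,p):=\int_\fc\tau(y,\xi)e^{i\langle p,\alpha(y,\xi)\rangle}d\xi$$
is $f$ or $f\circ m$, respectively.

For a function $k(y,\zeta)$, with $\zeta$ in the Lie algebra of $L$, put
$$\Op(k):=\int U_{\exp(\hbar\zeta/2)}\pi(k(\cdot,\zeta))U_{\exp(\hbar\zeta/2)}\,d\zeta .$$
Then
\begin{equation}\label{norm}
\|\Op(k)\|\leq\int\sup_y|k(y,\zeta)|\,d\zeta .
\end{equation}
We regard $(y,\zeta)$ as the arrow of the transformation groupoid which goes from $\exp(-\hbar\zeta/2)y$ to $\exp(\hbar\zeta/2)y$ and has the group element $\exp\hbar\zeta$. The left hand side of (\ref{exp1}) or (\ref{exp2}) is $\int T_\xi\Op(\hat F)\,d\xi$, where
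$$T_\xi:=\theta(U_{\exp(\hbar\xi/2)})\,\pi(\tau(\cdot,\xi))\,\theta(U_{\exp(\hbar\xi/2)}).$$

\noindent{\em The kernel of the product.} The functions $\tau(y,\xi)$ and $\hat F(y,\eta)$ decrease rapidly in $\xi$ and $\eta$, uniformly in $y$. At the cost of $O(\hbar^\infty)$ we multiply them by smooth cutoff functions of $\hbar\xi$ and $\hbar\eta$, equal to $1$ near $0$. The $y$-support of $\hat F$ is compact. So if the cutoffs have small supports, all points below stay in a compact subset of $Y$, and all group elements stay in a small neighborhood of $e$. There $\sigma$ and $\log$ are smooth.

By (\ref{bicr}), left multiplication by $\theta(U_c)$ composes an arrow with target $y'$ with the arrow which starts at $y'$ and has the group element $\sigma_c(y')$. Suppose that for $c=\exp\hbar\xi$ this takes the arrow $(y_1,\eta)$, with target $y'$, to the arrow $(y,\zeta)$. Put $y_2:=\sigma_{\exp(\hbar\xi/2)}(y')y'$. Then
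$$\exp\hbar\zeta=\sigma_{\exp\hbar\xi}(y')\exp\hbar\eta .$$
Changing the variable from $\eta$ to $\zeta$ at fixed $y'$ we get $T_\xi\Op(\hat F)=\Op(k_\xi)$, where
$$k_\xi(y,\zeta)=\tau(y_2,\xi)\,\hat F(y_1,\eta)\,j$$
and $j$ is the Jacobian of $\zeta\mapsto\eta$ at fixed $y'$.

The quantities $y_1$, $y_2$, $j$ and $\hbar\eta$ are smooth functions of $(y,\hbar\xi,\hbar\zeta)$, and the last one vanishes for $\xi=\zeta=0$. Hence $y_1,y_2,j$ and $\eta$ are smooth in $\hbar\in[0,1]$, and their $\hbar$-derivatives grow at most polynomially in $(\xi,\zeta)$. On the support of the cutoffs, $|\xi|+|\zeta|$ is comparable with $|\xi|+|\eta|$. Therefore $k_\xi(y,\zeta)$ and its $\hbar$-derivatives decrease rapidly in $(\xi,\zeta)$, uniformly in $y$ and $\hbar$. By Taylor's formula,
$$\int k_\xi\,d\xi=k^{(0)}+\hbar k^{(1)}+O(\hbar^2)$$
in the norm on the right of (\ref{norm}). It remains to identify the two coefficients.

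\noindent{\em The coefficients.} The cocycle identity $\sigma_{cc'}(y)=\sigma_c(\sigma_{c'}(y)y)\sigma_{c'}(y)$ gives $\log\sigma_{\exp\hbar\xi}(y')=\hbar\,\alpha(y_2,\xi)+O(\hbar^3)$. With the Campbell--Hausdorff formula we obtain, in local coordinates and modulo $\hbar^2$,
\begin{gather*}
y_1=y-\tfrac\hbar2v_\alpha,\qquad y_2=y+\tfrac\hbar2v_\eta,\\
\zeta=\alpha+\eta+\tfrac\hbar2\big(v_\eta\alpha+[\alpha,\eta]\big),\qquad j=1-\tfrac\hbar2\tr\ad\alpha .
\end{gather*}
Here $v_\eta\alpha$ is the derivative of $\alpha(\cdot,\xi)$ along $v_\eta$. The map $\eta\mapsto v_\eta\alpha$ is zero in the first case. In the second case it sends the first copy of $\fc$ into the second one and vanishes on the second one. So its trace is $0$, and at fixed $y$ we have $j\,d\zeta=d\eta$ modulo $\hbar^2$. Thus $\int k_\xi(y,\zeta)e^{i\langle p,\zeta\rangle}d\zeta$ equals, modulo $\hbar^2$,
$$\int e^{i\langle p,\alpha+\eta\rangle}\Big(\tau\hat F+\tfrac\hbar2\big(\hat F\,v_\eta\tau-\tau\,v_\alpha\hat F+i\tau\hat F\langle p,v_\eta\alpha+[\alpha,\eta]\rangle\big)\Big)d\eta .$$
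By (\ref{bracket}), the term of order $\hbar$ in the integrand is $-\frac{i\hbar}2\{\tau e^{i\langle p,\alpha\rangle},\hat Fe^{i\langle p,\eta\rangle}\}$. Integrating over $\xi$ we see that $k^{(0)}+\hbar k^{(1)}$ is the Fourier transform of $uF-\frac{i\hbar}2\{u,F\}$. This proves (\ref{exp1}) and (\ref{exp2}).

\end{document}
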